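\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{Remark*}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\QQQ}{\mathbb Q}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\bk}{\bar k}
\newcommand{\bQ}{\overline\QQQ}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Red}{Red}

\begin{document}
\title{Partial Fractions and Finiteness in Hilbert's Irreducibility
  Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $k$ be a finitely generated field of characteristic $0$, and let
  $f(t,X)\in k(t)[X]$ have a doubly transitive Galois group. M\"uller
  proved that if infinitely many integral specializations of $t$ make
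  $f$ reducible, then the curve $f=0$ is absolutely irreducible, has
  genus $0$, and has at most two places above $t=\infty$. The known
  proofs combine Siegel's theorem with character theory and a genus
  inequality. We replace the last two by a partial fraction formula
  which exhibits a rational parameter of the curve. The same formula
  treats polynomials of prime degree, without Burnside's theorem.
\end{abstract}

\section{Introduction}

Fix a field $k$ of finite type over $\QQQ$, an algebraic closure $\bk$,
and a subring $R\subset k$ of finite type over $\ZZZ$. For an
irreducible polynomial $f(t,X)\in k(t)[X]$ of degree $n\ge2$ with a
root $x$, put
\[
\Red_f(R):=\{\bar t\in R\mid f(\bar t,X)\text{ is defined and
  reducible over }k\},
\]
and define $\Red_f(k)$ in the same way. Hilbert's theorem says that
these sets are sparse. M\"uller \cite{M02} showed that they are often
finite.

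This paper gives a short proof of his central result, Theorem 5.11 of
\cite{M02}. It says that if the Galois group of $f$ is doubly transitive
and $\Red_f(R)$ is infinite, then $f$ is absolutely irreducible,
$k(t,x)$ has genus $0$, and $t$ has at most two poles in $\bk(t,x)$. We
obtain it in full, together with the same conclusion for prime $n$, as
Theorem \ref{T:main}.

The first step is classical, see \cite{Fried74} and \cite[Chapter
9]{Lang}. The Siegel--Lang theorem yields a rational function $g$ with
at most two poles such that $f$ is reducible over $k(z)$, where
$g(z)=t$. The problem is to pass from $k(z)$ to $k(t,x)$, although
neither field need embed into the other over $k(t)$.

M\"uller does this by showing that the permutation character belonging
to $k(t,x)$ is contained in the one belonging to $k(z)$, and that such a
containment implies an inequality of genera. His proof of the inequality
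uses Riemann's existence theorem, the Riemann--Hurwitz formula, and a
theorem of Scott \cite{Scott}. Guralnick \cite{Gur} proves it with the
torsion points of Jacobians; regular differentials can also serve as the
Galois module. The symmetric group and the prime degree case over $\QQQ$
go back to \cite{M99}. The recent treatment of rational specializations
by Bilu and Marques \cite[Section 4]{BM}, for symmetric and alternating
groups, again quotes a genus inequality.

We use no characters and compare no genera. Instead we write down a
generator of $\bk(t,x)$ over $\bk$. Let $B$ be the set of conjugates of
$z$ over $k(t,x)$. In the doubly transitive case, $B$ meets each of its
other Galois translates in the same number $\lambda$ of elements. If a
bar denotes a sufficiently general specialization with $t\mapsto a$,
then
\begin{equation}\label{E:intro}
  \sum_{y,u\in B}\frac{1}{g'(\bar u)(y-\bar u)}\;-\;\frac{\lambda}{t-a}
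\end{equation}
is such a generator. The reason is that at each place above $t\mapsto a$
the polar part of the double sum is $1/(t-a)$ times the size of the
intersection of $B$ with a translate of $B$. So all poles but one
cancel.

Sections \ref{S:prep} and \ref{S:pf} carry this out. Apart from the
Siegel--Lang theorem, they need only Galois theory and the basic
properties of places. Section \ref{S:appl} collects the conclusions,
which include M\"uller's theorems on rational specializations and on
prime degree over $\QQQ$. We do not treat the results of \cite{M02} on
polynomials of special forms, or those which depend on the
classification of the finite simple groups.

Two of the ingredients have well-known sources. Designs attached to
factorizations, and sums of roots over their blocks, come from Fried's
work on Davenport's problem, where both covers are given by polynomials
from the outset; see \cite{Fried12}. The doubly transitive case of Lemma
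\ref{L:weights}(b) is the computation behind Fisher's inequality
\cite{Bose}. We have not found the construction of Section \ref{S:pf} in
the literature.

\section{Galois Theoretic Preliminaries}\label{S:prep}

Let $x=x_1,x_2,\dots,x_n$ be the roots of $f$, let $L$ be the field they
generate over $k(t)$, and set $A:=\Gal(L/k(t))$. Restriction to $L$
identifies $G:=\Gal(\bk L/\bk(t))$ with a normal subgroup of $A$. We
view a place as a map to $\bk\cup\{\infty\}$ which fixes the constants,
and call it \emph{rational} if its residue field is $k$.

\subsection{Reduction to a single subfield}

\begin{Lemma}\label{L:red}
  Let $T\subseteq\Red_f(k)$ be infinite. Then $f$ is reducible over some
  field $E$ between $k(t)$ and $L$ which has infinitely many rational
  places where $t$ takes a value in $T$.
\end{Lemma}

\begin{proof}
  After discarding finitely many elements of $T$, we may assume that $f$
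  is monic and that $f(\bar t,X)$ is separable for $\bar t\in T$. A
  place of $L$ above $t\mapsto\bar t$ then maps the $x_i$ bijectively to
  the roots of $f(\bar t,X)$. Its decomposition group $D\le A$ acts on
  the residue field by $k$-automorphisms, so it permutes those $x_i$
  which go to the roots of a given proper factor of $f(\bar t,X)$ in
  $k[X]$. Hence $f$ is reducible over the fixed field of $D$. On this
  decomposition field the place is rational. As $A$ is finite, the same
  $D$ occurs for infinitely many $\bar t$.
\end{proof}

Since $E$ has a rational place, $k$ is algebraically closed in $E$. We
quote the following from \cite{Siegel} and \cite[Chapter 8]{Lang}.

\begin{Theorem*}[Siegel--Lang]
  Let $E$ be a function field of one variable with constant field $k$,
  and let $t\in E\setminus k$ take values in $R$ at infinitely many
  rational places. Then $E$ has genus $0$, and $t$ has at most two poles
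  in $\bk E$.
\end{Theorem*}

A field of genus $0$ with a rational place is a rational function field.
So the choice $T=\Red_f(R)$ gives

\begin{Corollary}\label{C:red}
  If $\Red_f(R)$ is infinite, then $f$ is reducible over a field
  $k(z)\subseteq L$, where $t=g(z)$ for some $g\in k(Z)$ with
  $\abs{g^{-1}(\infty)}\le2$ and $\abs{g(k)\cap R}=\infty$.
\end{Corollary}

\subsection{Weights}\label{SS:weights}

Let $z\in L$ be such that $f$ is reducible over $k(t,z)$, and $k$ is
algebraically closed in $k(t,z)$. Write $A_x$ and $A_z$ for the
stabilizers of $x$ and $z$. Let $\Omega$ be the orbit of $z$ under $A$,
and $B$ its orbit under $A_x$. Reducibility means $A_zA_x\ne A$, or
equivalently $A_xA_z\ne A$. Thus $B\ne\Omega$. Define
\[
B_j:=\sigma B,\quad\text{where $\sigma\in A$ and $\sigma x=x_j$.}
\]
This does not depend on the choice of $\sigma$, and $A$ permutes the
$B_j$ as it permutes the $x_j$. The $B_j$ have the same size $r$ and
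cover $\Omega$, so they are not all equal. For a function
$\gamma:\Omega\to\QQQ$ write $\gamma(B_j):=\sum_{y\in B_j}\gamma(y)$.

\begin{Lemma}\label{L:weights}
  Suppose that $A$ is doubly transitive on the $x_j$, or that $n$ is
  prime. Then
  \begin{itemize}
  \item[(a)] $G$ is transitive on the $x_j$, that is, $f$ is absolutely
    irreducible;
  \item[(b)] there are functions $\gamma_1,\dots,\gamma_n:\Omega\to\QQQ$
    with $\gamma_i(B_j)=\delta_{ij}$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  (a) As $k$ is algebraically closed in $k(t,z)$, the group $G$ is
  transitive on $\Omega$, so $G\ne1$. In both cases $A$ is primitive on
  the $x_j$, and a nontrivial normal subgroup of a primitive group is
  transitive.

  (b) If $A$ is doubly transitive, then $\lambda:=\abs{B_i\cap B_j}$ is
  the same for all $i\ne j$, and $\lambda<r$. With $\mathbf 1_{B_i}$ the
  indicator function of $B_i$, take
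  \[
  \gamma_i:=\frac{\mathbf 1_{B_i}-\lambda/r}{r-\lambda}.
  \]

  If $n$ is prime, then $A$ contains an $n$-cycle $\sigma$. Number the
  roots modulo $n$ such that $\sigma x_j=x_{j+1}$. As $\gamma$ varies,
  the elements $\sum_{j=0}^{n-1}\gamma(B_j)U^j$ form an ideal of
  $\QQQ[U]/(U^n-1)$, because passing from $\gamma$ to
  $\gamma\circ\sigma^{-1}$ multiplies by $U$. The constant $\gamma=1/r$
  gives the irreducible polynomial $\Phi=1+U+\dots+U^{n-1}$. The
  indicator function of a point which lies in some but not all $B_j$
  gives a polynomial not divisible by $\Phi$, hence prime to it. So the
  ideal contains $1$, and therefore every $U^i$.
\end{proof}

\section{Partial Fractions}\label{S:pf}

\begin{Proposition}\label{P:pf}
  In the situation of Lemma \ref{L:weights}, suppose that $t=g(z)$ with
  $g\in k(Z)$. Set $F:=\bk(t,x)$. Then
  \begin{itemize}
  \item[(a)] $F$ is a rational function field over $\bk$;
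  \item[(b)] $t$ has at most $\abs{g^{-1}(\infty)}$ distinct poles in
    $F$.
  \end{itemize}
\end{Proposition}

\begin{proof}
  (a) Note that $g(y)=t$ for all $y\in\Omega$. Choose a place $\varphi$
  of $\bk L$ which is unramified over $\bk(t)$, such that
  $a:=\varphi(t)$ is finite, and the values $\bar u:=\varphi(u)$,
  $u\in\Omega$, are finite and distinct with $g'(\bar u)\ne0$. This
  excludes only finitely many places. Set
  \[
  \rho_i(Z):=\sum_{u\in\Omega}\frac{\gamma_i(u)}{g'(\bar u)(Z-\bar u)},
  \qquad
  w_i:=\sum_{y\in B}\rho_i(y).
  \]
  The stabilizer of $x$ in $G$ permutes $B$, so $w_i\in F$. All poles of
  $\rho_i$ lie in $g^{-1}(a)$, so all poles of $w_i$ lie above $t\mapsto
  a$.

  The places of $\bk L$ above $t\mapsto a$ are the $\varphi\circ\sigma$
  with $\sigma\in G$. The restriction of $\varphi\circ\sigma$ to $F$
  depends only on the root $x_j=\sigma x$; call it $P_j$. Every $j$
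  occurs, by Lemma \ref{L:weights}(a). The function $(g(Z)-a)\rho_i(Z)$
  has the value $\gamma_i(y)$ at $Z=\bar y$. Hence the value of
  $(t-a)w_i$ at $P_j$ is
  \[
  \varphi\Bigl(\sum_{y\in B_j}(g(y)-a)\rho_i(y)\Bigr)
  =\sum_{y\in B_j}\gamma_i(y)=\delta_{ij}.
  \]
  In particular the $P_j$ are distinct. As $t-a$ has a simple zero at
  each of them, $w_i$ has a simple pole at $P_i$ and no other pole.
  Therefore $F=\bk(w_i)$.

  (b) We may assume that $s:=\abs{g^{-1}(\infty)}\le n$. Choose
  $c_0,\dots,c_s\in\bk$, not all zero, such that
  $\rho:=c_0+c_1\rho_1+\dots+c_s\rho_s$ vanishes at the $s$ poles of
  $g$. Then
  \[
  \sum_{y\in B}\rho(y)=rc_0+c_1w_1+\dots+c_sw_s
  \]
  vanishes at every pole of $t$, because there each $y$ takes a value in
  $g^{-1}(\infty)$. The right hand side is a nonzero element of $F$ with
  at most $s$ poles, all simple. So it has at most $s$ zeros.
\end{proof}

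\begin{Remark*}
  Up to an additive constant, $\sum_{u\in\Omega}1/(g'(\bar u)(Z-\bar
  u))$ is the partial fraction expansion of $1/(g(Z)-a)$. So in the
  doubly transitive case $(r-\lambda)w_1$ differs from \eqref{E:intro}
  by a constant.
\end{Remark*}

\section{Applications}\label{S:appl}

\subsection{Doubly transitive groups and prime degree}

For doubly transitive groups, the following is \cite[Theorem 5.11]{M02}.

\begin{Theorem}\label{T:main}
  Let $k$ be a finitely generated extension of $\QQQ$, and $R$ a
  finitely generated subring. Let $f(t,X)\in k(t)[X]$ be irreducible
  with a root $x$. Suppose that its Galois group over $k(t)$ is doubly
  transitive on the roots, or that its degree is prime. If $\Red_f(R)$
  is infinite, then
  \begin{itemize}
  \item[(a)] $f$ is absolutely irreducible;
  \item[(b)] the genus of $k(t,x)$ is $0$;
  \item[(c)] at most two places of $\bk(t,x)$ lie above
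    $t\mapsto\infty$.
  \end{itemize}
\end{Theorem}

\begin{proof}
  Take $z$ and $g$ from Corollary \ref{C:red}. Lemma \ref{L:weights}(a)
  gives (a), and Proposition \ref{P:pf} gives (b) and (c).
\end{proof}

\begin{Remark*}
  Two further criteria of M\"uller, whose proofs in \cite{M02} are
  already short, can be read off from Corollary \ref{C:red} and the sets
  $B_j$. Assume only that $\Red_f(R)$ is infinite.

  If $A$ is primitive, then the $B_j$ are pairwise distinct, because
  $B_i=B_j$ defines an $A$-invariant equivalence relation on the roots.
  So $A$ is faithful on $\Omega$, that is, $A=\Gal(g(Z)-t/k(t))$ with
  $\abs{g(k)\cap R}=\infty$. This gives the criterion on composition
  factors in \cite[Theorem 5.21]{M02}.

  If $t\mapsto\infty$ is unramified in $k(t,x)$, and hence in $L$, then
  the poles of $g$ are simple. So $\deg g=\abs{\Omega}=2$ and $B=\{z\}$,
  whence $z\in k(t,x)$. This is \cite[Theorem 5.1]{M02}.
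\end{Remark*}

\subsection{Specializations in $k$}

Here the field $E$ of Lemma \ref{L:red} may be elliptic, and partial
fractions are not available. The weights can be applied to differentials
instead, in the spirit of Kani and Rosen \cite{KR}. The next statement
contains \cite[Theorem 5.18]{M02}.

\begin{Theorem}
  Let $k$ and $f$ be as in Theorem \ref{T:main}. If $\Red_f(k)$ is
  infinite, then $f$ is absolutely irreducible and $k(t,x)$ has genus at
  most $1$.
\end{Theorem}

\begin{proof}
  Write the field from Lemma \ref{L:red} as $E=k(t,z)$. By Faltings'
  theorem \cite{Faltings}, a function field over $k$ with infinitely
  many rational places has genus at most $1$. Lemma \ref{L:weights}
  applies to $z$, so $f$ is absolutely irreducible.

  Let $\omega$ be a regular differential of $k(t,x)$, and $\omega_j$ its
  conjugate under $x\mapsto x_j$. For $y\in\Omega$ let $\eta_y$ be the
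  sum of the $\omega_j$ with $y\in B_j$. Then
  $\sigma\eta_y=\eta_{\sigma y}$ for $\sigma\in A$, so $\eta_z$ is a
  regular differential of $E$. If $\eta_z=0$, then all $\eta_y$ vanish,
  and so does
  $\sum_y\gamma_1(y)\eta_y=\sum_j\gamma_1(B_j)\omega_j=\omega$. Thus the
  $k$-linear map $\omega\mapsto\eta_z$ is injective, and the genus of
  $k(t,x)$ is at most that of $E$.
\end{proof}

\subsection{Odd prime degree over $\QQQ$}

We conclude with \cite[Theorem 5.19]{M02}. The proof given there relies
on Burnside's theorem on permutation groups of prime degree, which
Theorem \ref{T:main} makes unnecessary. The divisibility argument below
follows M\"uller's.

\begin{Theorem}
  Let $f(t,X)\in\QQQ(t)[X]$ be irreducible of odd prime degree $p$, with
  a root $x$. If $\Red_f(\ZZZ)$ is infinite, then $\QQQ(t,x)=\QQQ(x')$
  for some $x'$ with $t\in\QQQ[x']$.
\end{Theorem}

\begin{proof}
  By Theorem \ref{T:main}, $\QQQ(t,x)$ has genus $0$ and constant field
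  $\QQQ$. It suffices to show that $t$ has only one pole in
  $F=\bQ(t,x)$. Indeed, that place is then rational, and we can take a
  generator $x'$ which has its pole there.

  Take $g$ from Corollary \ref{C:red}. By Proposition \ref{P:pf}(b) we
  may assume that $g$ has two poles. If they were rational, we could
  move them to $0$ and $\infty$. By the rational root test, the
  numerator and denominator of any $c\in\QQQ$ with $g(c)\in\ZZZ$ would
  then divide fixed nonzero integers, contrary to
  $\abs{g(\QQQ)\cap\ZZZ}=\infty$. So the poles are conjugate. They have
  the same order $m$, and $\abs{\Omega}=2m$.

  Each point of $\Omega$ lies in $B_j$ for the same number $d$ of
  indices $j$, and $0<d<p$. From $pr=2md$ we get $p\mid m$. As $z\in L$,
  the ramification index of $t\mapsto\infty$ in $\bQ L$ is divisible by
  $p$. But $[\bQ L:F]$ divides $(p-1)!$, so every pole of $t$ in $F$ has
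  order divisible by $p=[F:\bQ(t)]$. Hence there is only one.
\end{proof}

\end{document}
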